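\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\mathrm{Hom}_H(G)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rw}{\mathrm{rw}}

\title{The degeneracy exponent of linear time\\ homomorphism counting in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paul-Pena and Seshadhri characterized the pattern hypergraphs $H$ whose homomorphisms can be counted in time $\poly(\kappa_l)\,n\log n$, where $\kappa_l$ is the $l$-degeneracy of the $n$-vertex input. The degree of the polynomial grows with the number of vertices of $H$, and the hardness of the remaining patterns rests on a conjecture.

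We show that the degree is governed by a different parameter: the number $\sigma$ that is the larger of the size of the largest minimal separator of $H$ and its clique number minus one. Every pattern on the tractable side can be counted deterministically in time $O(n\kappa_l^{c})$ with $c=O(\sigma^2)$, however many vertices it has. For graphs, and whenever $l$ is at least the rank minus two, we obtain $c=\max\{\sigma,3\sigma-3\}$.

We also prove unconditional lower bounds for monotone arithmetic circuits, a model that includes these algorithms. At fixed rank, every pattern needs $c=\Omega(\sigma)$, and every graph needs $c\ge\sigma$. In every range where our upper bound is quadratic, some patterns need $c=\Omega(\sigma^2)$. A pattern containing an obstruction with a core of size $k$ needs $\Omega(n^{k/(k-1)})$ gates on inputs of bounded degeneracy.
\end{abstract}

\section{Introduction}

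Degeneracy has been a basic tool for counting patterns in sparse data since the work of Chiba and Nishizeki~\cite{CN85}. On graphs of degeneracy $\kappa$, the homomorphisms of a pattern with no induced cycle of length at least six can be counted in time $\poly(\kappa)\,n\log n$. Under the Triangle Detection Conjecture, no other pattern admits such an algorithm~\cite{BPS21,BGLSS22}. Paul-Pena and Seshadhri~\cite{PS25} extended this dichotomy to hypergraphs, for a whole range of notions of degeneracy.

Let $H$ be a fixed pattern hypergraph, and let $G$ be an input hypergraph with $n$ vertices and $m\ge1$ hyperedges. A \emph{homomorphism} is a map $f:V(H)\to V(G)$ such that the set $f(e)$ is a hyperedge of $G$ for every $e\in E(H)$. We write $\Hom$ for the number of homomorphisms.

The dichotomies above concern the exponent of $n$. The factor $\poly(\kappa)$ can be very large. A connected graph pattern has an acyclic orientation with one source, and the algorithms of~\cite{Br21,PS25} list all homomorphisms with that orientation. On a disjoint union of cliques this takes $\Theta(n\kappa^{|V(H)|-1})$ steps. This leads to the question we study.

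\begin{center}
{\em When $\Hom$ can be computed in time linear in $n$,\\ which power of the degeneracy is needed?}
\end{center}

\subsection{Main result}

Throughout, $l\in\{0,1,2,\dots\}\cup\{\infty\}$, the pattern has rank (largest hyperedge size) $r\ge2$, and constants in running times and circuit sizes depend on $H$. We assume that every vertex of $H$ lies in a hyperedge, since any other vertex only multiplies the count by $n$. We also assume that $G$ has rank at most $r$, since larger hyperedges are never used.

We write $\Gamma$ for the \emph{clique completion} of $H$, the graph joining two vertices when they share a hyperedge. Adjacency, connectivity and neighborhoods $N(\cdot)$ in the pattern refer to $\Gamma$ unless we say otherwise. The next two definitions are those of~\cite{PS25}, the second in an equivalent form.

\begin{definition}
For $S\subseteq V(G)$, the hypergraph $G\langle S\rangle_l$ has vertex set $S$, and its hyperedges are the nonempty sets $e\cap S$ with $e\in E(G)$ and $|e\setminus S|\le l$. The \emph{$l$-degeneracy} $\kappa_l=\kappa_l(G)$ is the largest minimum degree of any $G\langle S\rangle_l$.
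\end{definition}

\begin{definition}
A pair $(C,W)$ of disjoint subsets of $V(H)$ is \emph{$l$-admissible} if every hyperedge with at least two vertices in $C$ has more than $l$ vertices in $W$. The components of $\Gamma[W]$ are its \emph{connectors}. A connector $D$ \emph{spans} $C'\subseteq C$ if $C'\subseteq N(D)$.

An \emph{$l$-obstruction} with \emph{core} $C$ is an $l$-admissible pair with $|C|=k\ge3$ in which every $(k-1)$-subset of $C$ is spanned by a connector, but $C$ is not. The pattern is \emph{$\cH_l$ ITS free} if it has no $l$-obstruction.
\end{definition}

In the terminology of~\cite{PS25}, $(C,W)$ is an $l$-obstruction exactly when the induced trimmed subhypergraph (ITS) on $C\cup W$ belongs to $\cH_l$ with core $C$. A graph is $\cH_l$ ITS free exactly when it has no induced cycle of length at least six. The main theorem of~\cite{PS25} computes $\Hom$ in time $\poly(\kappa_l)\,n\log n$ for $\cH_l$ ITS free patterns. For the other patterns it excludes near-linear time under the Simplex Detection Conjecture.

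Our bounds use the following parameter.

\begin{definition}
A set $S$ is a \emph{minimal separator} of $\Gamma$ if $\Gamma-S$ has two components with neighborhood $S$. Let $\sigma=\sigma(H)$ be the least integer such that all minimal separators of $\Gamma$ have at most $\sigma$ vertices and all cliques of $\Gamma$ have at most $\sigma+1$ vertices.
\end{definition}

For lower bounds, give each hyperedge of $G$ a variable and put
\[
P_{H,G}=\sum_{f}\ \prod_{e\in E(H)}x_{f(e)},
\]
where $f$ ranges over the homomorphisms. A \emph{monotone circuit} computes a polynomial from variables and positive constants by binary additions and multiplications. The circuit may depend arbitrarily on $G$. The model therefore allows any preprocessing of the input, followed by any dynamic program that adds and multiplies partial counts. Let $\mu_l(H)$ be the infimum of all $c\ge 0$ such that $P_{H,G}$ has monotone circuits of size $O(n\kappa_l^c)$ for all $G$.

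\begin{theorem}[Main Theorem]\label{thm:main}
Let $H$ have rank $r\ge2$, and let $\sigma=\sigma(H)$.
\begin{enumerate}
\item If $H$ is $\cH_l$ ITS free, then $\Hom$ can be computed deterministically in time $O(n\kappa_l^{c})$, and $\mu_l(H)\le c$, where
\[
c=\begin{cases}\max\{\sigma,\,3\sigma-3\}&\text{if } l\ge r-2,\\ 20\sigma^2&\text{if } l\le r-3.\end{cases}
\]
\item For every $H$, we have $\mu_l(H)\ge\sigma/(r-1)$.
\item If $H$ has an $l$-obstruction with a core of size $k$, then there are arbitrarily large inputs with $\kappa_l=O(1)$ on which every monotone circuit for $P_{H,G}$ has size $\Omega(n^{k/(k-1)})$.
\end{enumerate}
\end{theorem}

Part 1 removes the logarithm from the theorem of~\cite{PS25} and replaces the pattern size by $\sigma$ in the exponent. The exponent of our algorithm also never exceeds $|V(H)|-1$. By part 2, it is within a factor of three of the best monotone exponent for \emph{every} tractable graph pattern. For a class of tractable hypergraph patterns of bounded rank, $\mu_l$ is bounded if and only if $\sigma$ is bounded. Part 3 makes the dichotomy unconditional for monotone circuits.

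The change from a linear to a quadratic exponent at $l=r-3$ is necessary.

\begin{theorem}[Extremal patterns]\label{thm:extremal}
\leavevmode
\begin{enumerate}
\item For every fixed finite $l$, there are $\cH_l$ ITS free patterns of rank $l+3$ with arbitrarily large $\sigma$ and $\mu_l(H)=\Omega(\sigma^2)$. The implied constant depends only on $l$.
\item For every $t\ge2$ and every $l$, there is an $\cH_l$ ITS free graph with $\sigma=t$ and $\mu_l(H)\ge2t-1$.
\end{enumerate}
\end{theorem}

The number of subhypergraphs isomorphic to $H$ is a linear combination of the homomorphism counts of the quotients of $H$~\cite{BBDRW25}. When all quotients are $\cH_l$ ITS free, part 1 of Theorem~\ref{thm:main} thus applies to subhypergraph counting too, with the largest exponent among the quotients.

\subsection{Perspectives on Theorem~\ref{thm:main}}

{\bf Large patterns with small exponent:} An outerplanar graph has no $K_4$ or $K_{2,3}$ minor, so $\sigma\le2$. Hence all outerplanar patterns without induced cycles of length at least six can be counted in time $O(n\kappa^3)$. For the $2\times t$ grid, the earlier algorithms have exponent $2t-1$. The exponent three is optimal for monotone circuits on this class, because the graph in Theorem~\ref{thm:extremal}(2) for $t=2$ is the $5$-cycle.

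\medskip\noindent{\bf Separators rather than treewidth:} On unrestricted graphs, treewidth determines the monotone complexity~\cite{KPR}. It does not determine $\mu_l$. The graph $K_{2,t}$ has treewidth two, but $\mu_l(K_{2,t})\ge t$. Its narrow decomposition puts both vertices of the small side in one bag, and this can cost $n^2$. To stay linear in $n$, one must use the large separator.

\medskip\noindent{\bf The size of the core:} For finite $l$, the exponent in part 3 is best possible. Take a $k$-set $C$, and extend each of its $(k-1)$-subsets to a hyperedge by adding $l+1$ private vertices. This pattern has an $l$-obstruction with core $C$. Summing out the private vertices leaves a Loomis--Whitney join of relations of size $O(m)$, which can be evaluated in time $\widetilde O(m^{k/(k-1)})$~\cite{NPRR18}. In particular, the gap above linear time must depend on the pattern.

\medskip\noindent{\bf What is not settled:} Our lower bounds do not apply to algorithms that use cancellation. For example, fast matrix multiplication inside each out-neighborhood beats part 2 for cliques. For arbitrary algorithms, the hardness of obstructions still rests on the conjecture used in~\cite{PS25}. We also do not determine $\mu_l(H)$ exactly. For graphs, the best coefficient of $\sigma$ lies between two and three. For $l\le r-3$ we determine the worst case up to a constant factor, but we place an individual pattern only between $\Omega(\sigma)$ and $O(\sigma^2)$.

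\subsection{Related work}

Good bounds in terms of $\kappa$ are classical for particular graphs. Chiba and Nishizeki~\cite{CN85} treat $k$-cliques in time $O(m\kappa^{k-2})$ and $4$-cycles in time $O(m\kappa)$. Alon, Yuster and Zwick~\cite{AYZ97} find $5$-cycles in time $O(m\kappa^2)$. The general algorithms in~\cite{BPS21,BGLSS22,PS25} build on Bressan's DAG-tree decompositions~\cite{Br21}.

Deeds, Merkl, Paul-Pena, Seshadhri and Surianarayanan~\cite{DMPSS26} recently proved conditional linear time dichotomies for conjunctive queries with functional dependencies and partition constraints. These dichotomies again concern the exponent of the input size. The Hyperclique Hypothesis, which implies the Simplex Detection Conjecture, has now been refuted~\cite{Fi26,CIMY26}. This does not refute the latter conjecture, but it adds to the interest of unconditional lower bounds.

Our structural arguments use the theory of minimal triangulations. The two decompositions we analyze are versions of the vertex incremental triangulation of Berry, Heggernes and Villanger~\cite{BHV06} and of the LB-Triang algorithm of Berry et al.~\cite{BBHSV06}. Small separators and cliques are known to force small treewidth~\cite{Sk99}, and Lemma~\ref{lem:size} follows the active separator argument of Bouchitt\'e and Todinca~\cite{BT02}. What is new is that the bags of these decompositions lie in small directed trees of the pattern.

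The parse tree method for monotone circuits is due to Jerrum and Snir~\cite{JS82}. It was connected to tree decompositions by Komarath, Pandey and Rahul~\cite{KPR} and by Fan, Koutris and Zhao~\cite{FKZ24}, and Lemma~\ref{lem:parse} adapts their argument. Our hard inputs are built in the manner of the embeddings in~\cite{Ma13,DMPSS26}.

\section{Technical overview}

\subsection{Rooted width}

Fix a linear ordering $<$ of the vertices of a hypergraph. Its \emph{$l$-skeleton}~\cite{PS25} has an arc $u\to v$ if $u<v$ and some hyperedge containing $u$ and $v$ has at most $l$ vertices before $u$. In \S\ref{sec:order} we order the input in linear time so that all outdegrees are $O(\kappa_l)$. Choosing the image of one pattern vertex then costs a factor $n$, and following an arc costs a factor $O(\kappa_l)$.

A DAG-tree decomposition enumerates the images of everything reachable from a source. We use an ordinary tree decomposition and follow only the arcs needed to reach a bag.

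\begin{definition}
A set $R\subseteq V(H)$ is \emph{rooted} if one of its vertices reaches all of $R$ by directed paths inside $R$. Let $\rho(X)$ be the least size of a rooted set containing $X$, or $\infty$ if there is none. The \emph{rooted width} $\rw_l(H)$ is the least $c$ such that, for every ordering of $V(H)$, some tree decomposition of $\Gamma$ has $\rho(\Omega)\le c+1$ for all bags $\Omega$.
\end{definition}

We prove the following in \S\ref{sec:count}.

\begin{theorem}\label{thm:count}
If $c=\rw_l(H)$ is finite, then $\Hom$ can be computed deterministically in time $O(n\kappa_l^c)$, and $\mu_l(H)\le c$.
\end{theorem}

\subsection{Bounding the rooted width}

The main work is the next theorem, proved in \S\ref{sec:width}. Together with Theorem~\ref{thm:count}, it gives part 1 of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:width}
If $H$ is $\cH_l$ ITS free, then $\rw_l(H)\le20\sigma^2$. If moreover $l\ge r-2$, then $\rw_l(H)\le\max\{\sigma,3\sigma-3\}$.
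\end{theorem}

We cover a bag by directed trees whose roots lie in a common bag, and we reduce the number of roots one at a time. The absence of obstructions gives a Helly property, which supplies a vertex that can replace two roots. If $l\ge r-2$, each replacement adds only one vertex to the trees. For smaller $l$, some edges of $\Gamma$ are not arcs, and all the other roots may have to move back a few steps as well. This is the source of the quadratic bound.

\subsection{The lower bounds}

In \S\ref{sec:lower} we build inputs from independent coordinates, each placed on a set of pattern vertices. The input has small degeneracy if each arc reveals few new coordinates. A monotone circuit must be large if every tree decomposition has a bag that meets many coordinates. All our lower bounds come from balancing these two conditions.

\section{Preliminaries}

Algorithms run on a word RAM with $\Theta(\log n)$-bit words. A \emph{hole} is an induced cycle of length at least four. We write $N[X]=X\cup N(X)$.

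\subsection{Directed paths}

Arcs and directed paths always belong to the $l$-skeleton, and a path may have length zero. The first vertex of a hyperedge has arcs to all its other vertices. So any two adjacent vertices are reached from a common vertex in at most one step. If $l\ge r-2$, every edge of $\Gamma$ is an arc from its earlier to its later end.

If every vertex of $X$ is reached from $X'$ by a directed path inside $X'\cup Y$, then adding these paths to a rooted set containing $X'$ gives
\begin{equation}\label{eq:lift}
\rho(X)\le\rho(X')+|Y|.
\end{equation}

\subsection{Tree decompositions and separators}

A \emph{tree decomposition} assigns a bag of vertices to each node of a tree. Every edge lies in a bag, and the bags containing any given vertex form a nonempty subtree. The bags meeting a connected set then form a subtree as well. Pairwise intersecting subtrees have a common node, which gives the following fact.
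\begin{itemize}
\item[(T1)] If $X_1,\dots,X_k$ are connected and every two of them meet a common bag, then some bag meets all of them. In particular, every clique lies in a bag.
\item[(T2)] If $A$ and $B$ are connected, then some bag meets $A$ and either meets $B$ or contains $N(A)\cap N(B)$.
\end{itemize}
For (T2), take a node of the subtree of $A$ closest to the subtree of $B$. The subtree of a common neighbor meets both subtrees, so it contains that node if they are disjoint.

If $A$ and $B$ are disjoint, connected and nonadjacent, then
\begin{equation}\label{eq:sep}
|N(A)\cap N(B)|\le\sigma.
\end{equation}
Indeed, let $B'$ be the component of $\Gamma-N[A]$ containing $B$. Then $N(B')\subseteq N(A)$ is a minimal separator, and it contains $N(A)\cap N(B)$.

A \emph{minimal triangulation} of a graph is an inclusion-minimal chordal supergraph on the same vertices. The maximal cliques of a chordal graph are the bags of a tree decomposition.

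\begin{lemma}[Bouchitt\'e and Todinca~\cite{BT01}]\label{lem:bt}
Let $\Omega$ be a maximal clique of a minimal triangulation of a graph $F$. For every component $D$ of $F-\Omega$, the set $N_F(D)$ is a minimal separator of $F$. Any two vertices of $\Omega$ that are nonadjacent in $F$ lie in one such set.
\end{lemma}

\section{A degeneracy ordering in linear time}\label{sec:order}

The ordering procedure in~\cite{PS25} uses a dictionary and loses a logarithm. We avoid this by removing many vertices at once, as Barenboim and Elkin~\cite{BE10} do for graphs.

\begin{lemma}\label{lem:order}
We have $m\le\kappa_l n$. In time $O(\kappa_l n)$, one can compute an ordering of $V(G)$ and its $l$-skeleton such that all outdegrees are at most $2r^2\kappa_l$.
\end{lemma}

\begin{proof}
For $S'\subseteq S$, a hyperedge of $G\langle S\rangle_l$ contained in $S'$ is also a hyperedge of $G\langle S'\rangle_l$. So we can repeatedly delete from $G\langle S\rangle_l$ a vertex that lies in at most $\kappa_l$ remaining hyperedges, together with those hyperedges. Hence $G\langle S\rangle_l$ has at most $\kappa_l|S|$ hyperedges, and at least half its vertices have degree at most $2r\kappa_l$.

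Start with $S=V(G)$. In each round, append the $\lceil|S|/2\rceil$ vertices of lowest degree in $G\langle S\rangle_l$ to the ordering, and remove them from $S$. Suppose $v$ is removed from $S$ and the hyperedge $e$ gives an arc leaving $v$. Then $|e\setminus S|\le l$, and the other end of the arc lies in $e\cap S$. So $v$ has outdegree at most $2r^2\kappa_l$.

Store each hyperedge of $G\langle S\rangle_l$ once, with the least value of $|e\setminus S|$ among the hyperedges $e$ that produce it. This list determines the next one. We renumber $S$ in each round and remove duplicates by radix sort, so a round takes time $O(\kappa_l|S|)$. These times sum to $O(\kappa_l n)$. One more radix sort produces the arcs without repetition.
\end{proof}

\section{Counting homomorphisms with bounded rooted width}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Order $G$ by Lemma~\ref{lem:order}, and number the vertices of $H$. A map $f:V(H)\to V(G)$ orders $V(H)$ by the positions of the images, with ties broken by the numbering. This orients $\Gamma$ acyclically. We count separately the homomorphisms that give each acyclic orientation.

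Fix an orientation and an ordering $<$ of $V(H)$ consistent with it. For $e\in E(H)$, let $L_e$ be the set of maps $g:e\to V(G)$ such that $g(e)\in E(G)$ and $g$ orders $e$ according to $<$. Then $|L_e|=O(m)$. We must count the maps $f$ with $f|_e\in L_e$ for all $e$. Call these maps \emph{valid}.

Let $f$ be valid, and let $u\to v$ be an arc of $H$ given by $e$. Every vertex of $f(e)$ before $f(u)$ is the image of a vertex of $e$ before $u$. Therefore $f(v)=f(u)$, or $f(u)\to f(v)$ is an arc of $G$.

Take a tree decomposition in which each bag $\Omega$ lies in a rooted set of size at most $c+1$. Choose the image of the root in $n$ ways, and extend along a spanning out-tree, with $O(\kappa_l)$ choices per arc. Restrict the resulting maps to $\Omega$ and remove duplicates. This gives $O(n\kappa_l^c)$ \emph{candidates} for $\Omega$, including the restriction of every valid map.

Assign each hyperedge of $H$ to one bag containing it, and root the decomposition. We compute values from the leaves upward. A candidate $g$ has value zero if $g|_e\notin L_e$ for some hyperedge $e$ assigned to its bag. Otherwise its value is the product, over the child bags, of the sum of the values of the child's candidates that agree with $g$. Consistent choices of candidates that pass all the tests correspond bijectively to valid maps. So the values at the root sum to the required count.

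Candidates are tuples of constant length over $V(G)$. Radix sort therefore performs all tests and groupings in time $O(n\kappa_l^c+m)$, which is $O(n\kappa_l^c)$ since $c\ge1$. All values are at most $n^{|V(H)|}$ and fit in $O(1)$ words.

Finally, multiply the value of each candidate $g$ by $x_{g(e)}$ for every hyperedge $e$ assigned to its bag, and omit zero terms. The same computation is then a monotone circuit for $P_{H,G}$.
\end{proof}

\section{The rooted width of obstruction-free patterns}\label{sec:width}

In this section $H$ is $\cH_l$ ITS free, and an ordering of $V(H)$ is fixed. Note that $\Gamma$ has no hole $v_1v_2\cdots v_t$ with $t\ge6$. Otherwise $C=\{v_1,v_3,v_5\}$ and the rest of the hole would form an obstruction.

\subsection{A Helly property and the size of bags}

\begin{lemma}\label{lem:helly}
Let $A_1,\dots,A_k,W$ be disjoint, where $k\ge2$ and each $A_i$ is nonempty and connected. Suppose that
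\begin{enumerate}
\item[(i)] every hyperedge meeting two of the $A_i$ has more than $l$ vertices in $W$, and
\item[(ii)] every two of the $A_i$ are adjacent to a common component of $\Gamma[W]$.
\end{enumerate}
Then some component of $\Gamma[W]$ is adjacent to all the $A_i$.
\end{lemma}

\begin{proof}
Take a counterexample minimizing $\sum_i|A_i|$. Then $k\ge3$, and by minimality any $k-1$ of the sets are adjacent to a common component. If all the sets are singletons, we have an obstruction. So assume $|A_1|\ge2$, and choose $a\in A_1$ such that $A_1\setminus\{a\}$ is connected.

If for every $j\ge2$ some component is adjacent to both $a$ and $A_j$, then replacing $A_1$ by $\{a\}$ gives a smaller counterexample. So there is a $j\ge 2$ with no such component. By (i), $a$ is not adjacent to $A_j$ either.

Now move $a$ from $A_1$ to $W$, which preserves (i). The vertex $a$ and the components adjacent to it merge into one component. This component is adjacent to $A_1\setminus\{a\}$ but not to $A_j$. The other components are adjacent to the same sets as before. Thus (ii) still holds, and we again have a smaller counterexample.
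\end{proof}

Call $\Omega\subseteq V(H)$ \emph{tight} if every component $D$ of $\Gamma-\Omega$ has $|N(D)|\le\sigma$, and any two nonadjacent vertices of $\Omega$ lie in one such set $N(D)$.

\begin{lemma}\label{lem:size}
A tight set is a clique or has at most $2\sigma-1$ vertices. In both cases it has at most $2\sigma$ vertices.
\end{lemma}

\begin{proof}
A clique has at most $\sigma+1\le2\sigma$ vertices. Suppose the tight set $\Omega$ is not a clique. Choose a minimal family of components of $\Gamma-\Omega$ whose neighborhoods cover all nonadjacent pairs in $\Omega$. Take a member $D$ and a nonadjacent pair $u,v\in N(D)$ covered by no other member.

Let $A$ be the union of $\{u\}$ and the members other than $D$ that are adjacent to $u$. Define $B$ from $v$ in the same way. These sets are disjoint, connected and nonadjacent, and every vertex of $\Omega\setminus N(D)$ is adjacent to both. Take a shortest path $u,p_1,\dots,p_s,v$ through $D$, and add $p_1,\dots,p_{s-1}$ to $A$. The sets stay nonadjacent, and $p_s$ is one more common neighbor. By~\eqref{eq:sep}, $|\Omega\setminus N(D)|\le\sigma-1$.
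\end{proof}

\subsection{The case $l\ge r-2$}

\begin{lemma}\label{lem:lex}
There is a tree decomposition of $\Gamma$ with tight bags in which any two nonadjacent vertices $y<z$ of a bag have a common neighbor $a<z$.
\end{lemma}

\begin{proof}
For a chordal supergraph of $\Gamma$, let $f_i$ count the added edges whose later end is the $i$th vertex. Choose the supergraph $\Gamma'$ so that $(f_1,f_2,\dots)$ is lexicographically least. On each prefix of the ordering, $\Gamma'$ induces a minimal triangulation of the graph induced by $\Gamma$. Otherwise we could delete added edges within the prefix and make all later vertices universal, keeping the graph chordal and decreasing the sequence.

Take the maximal cliques of $\Gamma'$ as bags. They are tight by Lemma~\ref{lem:bt}. Let $yz$ be an added edge with $y<z$, and let $F$ be the subgraph of $\Gamma$ induced by the prefix ending at $z$. By Lemma~\ref{lem:bt}, $y$ and $z$ lie in a minimal separator $S$ of $F$. Shortest $y$--$z$ paths through two components of $F-S$ with neighborhood $S$ form a hole. The hole has length at most five, so one of the paths has length two.
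\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width} for $l\ge r-2$]
Use the decomposition of Lemma~\ref{lem:lex}, and recall that every edge is an arc. We first show by induction that every nonempty subset $C$ of a bag satisfies
\begin{equation}\label{eq:linear}
\rho(C)\le2|C|-1.
\end{equation}
This is clear for $|C|=1$, so let $|C|\ge2$. If some $y\in C$ reaches another vertex $z\in C$ in at most two steps, then $\rho(C)\le\rho(C\setminus\{z\})+2$ by~\eqref{eq:lift}, and we are done.

Otherwise $C$ is independent. For $y<z$ in $C$, the common neighbor $a<z$ must precede $y$, since otherwise $y\to a\to z$. So $a$ has arcs to both. Let $W$ be the set of vertices with arcs to at least two vertices of $C$. By Lemma~\ref{lem:helly}, a component $D$ of $\Gamma[W]$ is adjacent to every vertex of $C$. By (T1), some bag contains $C$ and a vertex $w\in D$. Replace two out-neighbors of $w$ in $C$ by $w$. The resulting set $C'$ lies in a bag, has size $|C|-1$, and satisfies $\rho(C)\le\rho(C')+2$. This proves~\eqref{eq:linear}.

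Now let $\Omega$ be a bag. If it is a clique, it is rooted and $\rho(\Omega)\le\sigma+1$. Otherwise let $C$ consist of the vertices of $\Omega$ with no earlier neighbor in $\Omega$. This set is independent. If $|C|\ge2$, Lemma~\ref{lem:helly} with $W=V(H)\setminus\Omega$ shows that $C\subseteq N(D)$ for a component $D$ of $\Gamma-\Omega$. Hence $|C|\le\sigma$. All of $\Omega$ is reached from $C$ inside $\Omega$, so Lemma~\ref{lem:size} gives
\[
\rho(\Omega)\le(2|C|-1)+|\Omega\setminus C|=|\Omega|+|C|-1\le3\sigma-2.\qedhere
\]
\end{proof}

\subsection{A decomposition for arbitrary $l$}

When some edges are not arcs, a common neighbor need not give a common ancestor. We therefore need a different decomposition.

\begin{lemma}\label{lem:decomp}
There is a tree decomposition of $\Gamma$ with tight bags such that, for every bag $\Omega$ and all distinct $u,v\in\Omega$, at least one of the following holds.
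\begin{enumerate}
\item[(a)] Some vertex reaches both $u$ and $v$ in at most three steps.
\item[(b)] A directed path of length one or two starts in $\Omega$ and ends at $u$ or $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq V(H)$, call the components of $\Gamma-U$ the \emph{outer components} of $U$. The \emph{torso} $\Gamma_U$ is obtained from $\Gamma[U]$ by making the neighborhood of each outer component a clique. Write $N_U$ for neighborhoods in the torso.

\medskip\noindent{\bf The construction.}
Start with $U=V(H)$. If $\Gamma_U$ is complete, make $U$ a bag. Otherwise let the \emph{pivot} $x$ be the first vertex of $U$ that is not universal in $\Gamma_U$, and let $P$ be the set of vertices of $U$ before $x$. Let $A_1,\dots,A_s$ be the components of $\Gamma_U-N_U[x]$, and put $S_j=N_U(A_j)$. Recurse on the proper subsets
\[
U_0=N_U[x]\qquad\text{and}\qquad U_j=A_j\cup S_j\quad(1\le j\le s).
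\]

Let $\widehat X$ be the union of $\{x\}$ and the outer components adjacent to $x$. Let $\widehat A_j$ be the union of $A_j$ and the outer components adjacent to $A_j$. In $\Gamma$, the sets $\widehat X$ and $\widehat A_j$ are connected, disjoint and nonadjacent, and
\[
N(\widehat A_j)=S_j\subseteq N(\widehat X).
\]
In particular $|S_j|\le\sigma$ by~\eqref{eq:sep}.

The outer components of $U_0$ are the sets $\widehat A_j$ and some outer components of $U$. For $j\ge1$, the outer components of $U_j$ are some outer components of $U$ and the components of $\Gamma-S_j$ other than $\widehat A_j$. One of the latter contains $\widehat X$ and has neighborhood $S_j$. Consequently, $\Gamma_{U_j}$ is $\Gamma_U[U_j]$ with $S_j$ made a clique, and $\Gamma_{U_0}$ is $\Gamma_U[U_0]$ with every $S_j$ made a clique.

By induction, the recursive calls give tree decompositions of these torsos. For each $j\ge1$, join a bag containing $S_j$ in the decomposition for $U_j$ to such a bag in the decomposition for $U_0$. This gives a tree decomposition of $\Gamma_U$. Every outer component that occurs has at most $\sigma$ neighbors, so all bags are tight.

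\medskip\noindent{\bf How edges are created.}
Fix a bag $\Omega$, and consider the chain of recursive calls from $V(H)$ to $\Omega$. A vertex that is universal in a torso belongs to all later sets and is universal in their torsos. Hence $P\subseteq\Omega$ at every step. If the chain continues with $U_0$, the pivot becomes universal and also lies in $\Omega$. Otherwise $\widehat X$ is disjoint from all later sets.

A pair $uv$ is \emph{created} at a step if it is a nonedge of $\Gamma_U$ and an edge of the next torso. In that case $u,v\in S_j$ for some $j$.

\begin{claim}\label{clm:arc}
If $uv$ is created at a step with pivot $x$, then some vertex of $P\cup\{x\}$ has an arc to $u$ or to $v$.
\end{claim}

To prove the claim, note that $u$ and $v$ are not universal, so they come after $x$. Suppose a hyperedge $e$ contains $x$ and one of $u,v$, and has at most $l$ vertices outside $U$. The first vertex of $e\cap U$ lies in $P\cup\{x\}$ and has at most $l$ predecessors in $e$. It therefore has the required arc.

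If there is no such hyperedge, apply Lemma~\ref{lem:helly} to $\{x\},\{u\},\{v\}$ and $W=(V(H)\setminus U)\cup A_j$. Condition (i) holds by our assumption and because $u,v$ are nonadjacent. Each of the torso edges $xu,xv$ comes from an outer component or from a hyperedge with a vertex outside $U$. Either way, an outer component is adjacent to both its ends. The set $\widehat A_j$ is adjacent to $u$ and $v$, so (ii) holds. But the components of $\Gamma[W]$ are $\widehat A_j$, which is not adjacent to $x$, and outer components, none of which is adjacent to both $u$ and $v$. This contradicts the lemma and proves the claim.

\medskip\noindent{\bf Verifying (a) or (b).}
Let $u,v\in\Omega$. If they are adjacent in $\Gamma$, then (a) holds. Otherwise $uv$ is created at some step, for which we keep the notation above, with $u,v\in S_j$. If the arc from Claim~\ref{clm:arc} starts in $P$, then (b) holds. So by symmetry we may assume $x\to v$. If $x$ and $u$ are adjacent in $\Gamma$, a common vertex reaches both in at most one step, and (a) holds.

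In the remaining case, the torso edge $xu$ was created at an earlier step. Denote the objects of that step by $U',x',P',\widehat X'$. Claim~\ref{clm:arc} gives an arc from $P'\cup\{x'\}$ to $x$ or $u$. If it starts in $\Omega$, then (b) holds, since $x\to v$. So assume that it starts at $x'\notin\Omega$. Then $\widehat X'$ is disjoint from $U$.

Let $Q$ be a shortest $x$--$u$ path in $\Gamma$ with interior in $\widehat X'$. It passes through $x'$, because $xu$ is not an edge of $\Gamma_{U'}$. The set $\widehat X'$ lies in an outer component $D$ of $U$ that is adjacent to $x$ and $u$. Since $uv$ is not an edge of $\Gamma_U$, the component $D$ is not adjacent to $v$. Since $D\subseteq\widehat X$, it is disjoint from and nonadjacent to $\widehat A_j$. It follows that $Q$, the edge $xv$, and a shortest $v$--$u$ path through $\widehat A_j$ form a hole. The hole has length at most five, so $Q$ is the path $x,x',u$.

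One of the two edges of $Q$ is an arc leaving $x'$. Let $y$ be the first vertex of a hyperedge containing the other edge. Then $y$ reaches both $x$ and $u$ in at most two steps, and so it reaches $v$ in at most three. Thus (a) holds.
\end{proof}

\subsection{Completing the proof}

Fix the decomposition of Lemma~\ref{lem:decomp}. The next lemma reduces the number of roots.

\begin{lemma}\label{lem:merge}
Let $C=\{c_1,\dots,c_k\}$ lie in a bag, where $k\ge2$ and every pair in $C$ satisfies (a). Then some set $C'$ of $k-1$ vertices lies in a bag and satisfies $\rho(C)\le\rho(C')+3k+8$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices that reach two different vertices of $C$, each in at most four steps. If $Y$ meets $C$, then some $c_j$ is reached from another vertex of $C$ in at most four steps, and we take $C'=C\setminus\{c_j\}$. So assume $Y\cap C=\emptyset$.

Let $A_i$ be the set of vertices with a directed path to $c_i$ that has length at most three and avoids $Y$. It is connected and contains $c_i$. The $A_i$ are disjoint, since a vertex in two of them would lie in $Y$. Let $W$ be the set of vertices outside $\bigcup_iA_i$ that reach two different vertices of $C$, each in at most seven steps. Then $Y\subseteq W$. We check the conditions of Lemma~\ref{lem:helly}.

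For (i), let a hyperedge $e$ contain $a\in A_i$ and $b\in A_j$, with $i\ne j$ and $a<b$. There is no arc $a\to b$, since $a\notin Y$. So more than $l$ vertices of $e$ precede $a$. The first $l+1$ of them have arcs to both $a$ and $b$, and hence lie in $Y$.

For (ii), let $y$ reach $c_i$ and $c_j$ in at most three steps, so that $y\in Y$. Follow its path to $c_i$, and let $w$ be any vertex on it before the first vertex of $A_i$. Since $w\notin A_i$, the part of the path from $w$ onward meets $Y$. Thus $w$ reaches two vertices of $C$ in at most seven steps. Also $w\notin A_h$ for $h\ne i$, since otherwise $w\in A_h\cap Y$. So $w\in W$. The component of $y$ in $\Gamma[W]$ is therefore adjacent to $A_i$, and likewise to $A_j$.

Lemma~\ref{lem:helly} gives a component $D$ of $\Gamma[W]$ adjacent to every $A_i$. All the $A_i$ meet the bag containing $C$. By (T1), some bag contains a vertex $z\in D$ and a vertex $a_i\in A_i$ for each $i$. After renumbering, $z$ reaches $c_1$ and $c_2$ in at most seven steps. Put $C'=\{z,a_3,\dots,a_k\}$. By~\eqref{eq:lift}, $\rho(C)\le\rho(C')+14+3(k-2)$.
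\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width} for arbitrary $l$]
Let $g(k)$ be the maximum of $\rho(C)$ over the nonempty sets $C$ of at most $k$ vertices that lie in a bag. Then $g(1)=1$. For $k\ge2$, take such a set $C$ inside a bag $\Omega$.

Call $v\in\Omega$ \emph{initial} if no directed path of length one or two starts in $\Omega$ and ends at $v$. For each other vertex of $\Omega$, fix one such path. Together these paths use at most $2|\Omega|\le4\sigma$ vertices. Following them backward from a vertex of $C$ leads to an initial vertex, because the skeleton is acyclic. Hence there is a set $C_1$ of at most $k$ initial vertices with $\rho(C)\le\rho(C_1)+4\sigma$.

No pair of initial vertices satisfies (b), so every pair in $C_1$ satisfies (a). Either $|C_1|=1$ or Lemma~\ref{lem:merge} applies. In both cases we get
\[
g(k)\le g(k-1)+4\sigma+3k+8.
\]
Bags have at most $2\sigma$ vertices, so every bag satisfies
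\[
\rho(\Omega)-1\le\sum_{k=2}^{2\sigma}(4\sigma+3k+8)=14\sigma^2+15\sigma-11\le20\sigma^2.\qedhere
\]
\end{proof}

\section{Hardness for monotone circuits}\label{sec:lower}

\subsection{Product inputs}

Choose sets $Z_1,\dots,Z_s\subseteq V(H)$, called \emph{coordinates}, with positive integer \emph{ranges} $q_1,\dots,q_s$. The \emph{weight} of $X\subseteq V(H)$ is
\[
w(X)=\prod_{i:\,Z_i\cap X\ne\emptyset}q_i.
\]
For an assignment $\alpha\in\prod_i[q_i]$, put $f_\alpha(v)=\bigl(v,(\alpha_i)_{i:\,v\in Z_i}\bigr)$. We say that this vertex lies \emph{over} $v$. The \emph{product input} $G$ has all the $f_\alpha(v)$ as vertices and all the sets $f_\alpha(e)$, for $e\in E(H)$, as hyperedges. It has $n=\sum_vw(\{v\})$ vertices.

\begin{lemma}\label{lem:degen}
If, for some ordering of $V(H)$, every arc $u\to v$ satisfies $w(\{u,v\})\le q\,w(\{u\})$, then the product input has $\kappa_l=O(q^{r-1})$.
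\end{lemma}

\begin{proof}
Order the vertices of $G$ according to the pattern vertices below them. Every arc of $G$ lies over an arc of $H$, and a vertex over $u$ has at most $w(\{u,v\})/w(\{u\})$ neighbors over $v$. So the maximum outdegree is $d=O(q)$.

Let $y$ be the first vertex of a nonempty set $S\subseteq V(G)$. If $y\in e$ and $|e\setminus S|\le l$, then all other vertices of $e\cap S$ are out-neighbors of $y$. Hence $y$ has degree at most $(d+1)^{r-1}$ in $G\langle S\rangle_l$.
\end{proof}

\begin{lemma}\label{lem:parse}
If every tree decomposition of $\Gamma$ has a bag of weight at least $M>1$, then every monotone circuit for $P_{H,G}$ on the product input has $\Omega(M)$ gates.
\end{lemma}

\begin{proof}
Give the variable $x_{f_\alpha(e)}$ the \emph{type} $e$. Suppose a monomial of $P_{H,G}$ has exactly one variable of each type. Its hyperedges contain a vertex over every $v\in V(H)$. They also form the image of a homomorphism, which has at most $|V(H)|$ vertices. So they contain \emph{exactly one} vertex over each $v$.

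A parse tree is obtained by unfolding the circuit from its output, keeping one child of each addition and both children of each multiplication. By monotonicity, the monomials of the parse trees are exactly the monomials of $P_{H,G}$. For each $\alpha$, fix a parse tree of $\prod_ex_{f_\alpha(e)}$. Put each $v\in V(H)$ in the bags of the smallest subtree containing the leaves whose types contain $v$. This is a tree decomposition of $\Gamma$, so some node has a bag $B$ of weight at least $M$. The bag of an addition is contained in that of its child, so we may take this node to be a variable or a multiplication.

Record the gate at this node. For a multiplication, also record the sets $F_1,F_2$ of types below its two children, and let $F_3$ be the remaining types. There are at most $3^{|E(H)|}$ records per gate. The record determines $B$. For a variable, $B$ is its type. For a multiplication, $B$ consists of the vertices occurring in at least two of $F_1,F_2,F_3$.

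If $\alpha$ and $\beta$ have the same record, then $f_\alpha$ and $f_\beta$ agree on $B$. This is immediate for a variable. For a multiplication and $i\in\{1,2\}$, replace the subtree at child $i$ in the tree of $\alpha$ by the corresponding subtree of $\beta$. The result is a parse tree with one variable of each type. By the first paragraph, $f_\alpha(v)=f_\beta(v)$ for every $v$ occurring both in $F_i$ and in a type outside $F_i$. This covers all of $B$.

Each record is thus used by at most a $1/M$ fraction of the assignments. So there are at least $M$ records.
\end{proof}

\subsection{The lower bounds of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $q$ be large. The graph $\Gamma$ has a clique of size $\sigma+1$ or a minimal separator of size $\sigma$.

In the first case, make each vertex of the clique a singleton coordinate of range $q$. Then $n=\Theta(q)$, and by (T1) some bag has weight $q^{\sigma+1}=\Omega(nq^\sigma)$. Every ordering satisfies the hypothesis of Lemma~\ref{lem:degen}.

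In the second case, let $S$ be the separator, and let $A,B$ be components of $\Gamma-S$ with neighborhood $S$. Take $A$ and $B$ as coordinates of range $q^\sigma$, and each vertex of $S$ as a singleton coordinate of range $q$. Then $n=\Theta(q^\sigma)$, and by (T2) some bag has weight at least $q^{2\sigma}=\Omega(nq^\sigma)$. Any ordering that starts with $A\cup B$ satisfies the hypothesis of Lemma~\ref{lem:degen}.

In both cases $\kappa_l=O(q^{r-1})$, and Lemma~\ref{lem:parse} gives the lower bound $\Omega(nq^\sigma)$. Letting $q$ grow proves $\mu_l(H)\ge\sigma/(r-1)$.
\end{proof}

Adding $V(H)$ as a coordinate multiplies both $n$ and the lower bound by its range, and leaves the bound on $\kappa_l$ unchanged. So the lower bound persists when $n$ is arbitrarily large compared with $\kappa_l$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $(C,W)$ be an obstruction with $C=\{c_1,\dots,c_k\}$. Let $Z_i$ be the union of $\{c_i\}$ and the connectors adjacent to $c_i$, and give it range $p$. No vertex lies in all $k$ coordinates, and some vertex lies in $k-1$ of them. So $n=\Theta(p^{k-1})$. The coordinates are connected and pairwise intersect, so by (T1) some bag has weight $p^k$.

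Order $W$ first, then $C$, then the other vertices. By admissibility, no arc joins two core vertices. For every arc $u\to v$, each coordinate containing $v$ therefore also contains $u$. Lemma~\ref{lem:degen} with $q=1$ gives $\kappa_l=O(1)$, and Lemma~\ref{lem:parse} gives $\Omega(p^k)=\Omega(n^{k/(k-1)})$ gates.
\end{proof}

\subsection{Patterns with a quadratic exponent}

The vertices of the pattern $H_t$ are the nonempty subsets of $[t]$. For $|I|\ge2$, let $I'$ be $I$ without its largest element, and let $I''$ be $I$ without its second largest element. The hyperedges of $H_t$ are the triples $\{I,I',I''\}$. The $t$ singletons form a clique.

There is also a recursive description. Put $o=\{1\}$, let $V_a$ consist of the vertices not containing $1$, and let $V_b=\{I\cup\{1\}:I\in V_a\}$. Each of $V_a,V_b$ induces a copy of $H_{t-1}$. For $2\le j\le t$, put $a_j=\{j\}$ and $b_j=\{1,j\}$. These vertices form cliques $K_a\subseteq V_a$ and $K_b\subseteq V_b$. The only hyperedges outside the two copies are the triples $\{o,a_j,b_j\}$. In particular, $K_a$ separates $V_a\setminus K_a$ from the vertices outside $V_a$, and similarly for $K_b$.

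\begin{lemma}\label{lem:ht}
The pattern $H_t$ is $\cH_0$ ITS free, and $t-1\le\sigma(H_t)\le2t-1$.
\end{lemma}

\begin{proof}
Let $(C,W)$ be $0$-admissible with $|C|\ge2$, and suppose every pair in $C$ is spanned. We show by induction on $t$ that $C$ is spanned, which excludes obstructions. The case $t=1$ is vacuous. If $W$ meets $K_a$, let $D_a$ be the connector containing $W\cap K_a$. It spans $C\cap(K_a\cup\{o\})$. Define $D_b$ in the same way.

Suppose $C\subseteq V_a$. A path between two core vertices with interior in $W$ can be shortened through the clique $K_a$ so that it stays in $V_a$. If it becomes a single edge, admissibility supplies a common neighbor in $W\cap V_a$. So every pair is spanned within this copy of $H_{t-1}$, and induction applies.

Suppose next that $C$ has a vertex in $V_a\setminus K_a$ and a vertex outside $V_a$. A connector spanning one vertex of each kind must meet $K_a$, so it is $D_a$. Hence $D_a$ spans $C$.

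The same two arguments apply to $V_b$. We may thus assume that $C\subseteq K_a\cup K_b\cup\{o\}$ and that $C$ lies in neither copy. Then $C$ is spanned in each of the following situations:
\begin{itemize}
\item $o\in W$, or $a_h,b_h\in W$ for some $h$;
\item $C$ meets $K_a$, and $b_i\in W$ whenever $a_i\in C$ (use $D_b$);
\item $C$ meets $K_b$, and $a_j\in W$ whenever $b_j\in C$ (use $D_a$).
\end{itemize}
If $o\in C$, admissibility puts us in the second or third situation. So if none of them occurs, then $o\notin C\cup W$, and there are $a_i,b_j\in C$ with $b_i,a_j\notin W$. A path from $a_i$ to $b_j$ with nonempty interior in $W$ must use an edge $a_hb_h$. This forces $b_i\in W$, or $a_j\in W$, or $a_h,b_h\in W$. All three are excluded, so the pair $a_i,b_j$ is not spanned, a contradiction.

The clique of singletons gives $\sigma\ge t-1$. For the upper bound, any two vertices of a clique or of a minimal separator are adjacent or lie on a common hole. A hole cannot contain vertices on both sides of a separating clique. Hence a set with this property lies in $K_a\cup K_b\cup\{o\}$, or lies in one copy of $H_{t-1}$ and has the same property there. By induction it has at most $2t-1$ vertices.
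\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}(1)]
Obtain $H$ from $H_t$ by adding $l$ new private vertices to each hyperedge. The neighborhood of a new vertex is a clique, so it lies on no hole. The last argument in Lemma~\ref{lem:ht} then gives $t-1\le\sigma(H)\le\max\{2t-1,l+3\}$.

Suppose $(C,W)$ is an $l$-obstruction in $H$. A new vertex outside $W$ is adjacent to at most one connector, whereas a core vertex is adjacent to at least two. So $C$ consists of old vertices. Let $W'$ be the set of old vertices in $W$. Every hyperedge with two core vertices meets $W'$, so $(C,W')$ is $0$-admissible in $H_t$. It also follows that a connector adjacent to two core vertices contains an old vertex. Deleting the new vertices from such a connector keeps it connected and does not change its neighbors in $C$. Thus $(C,W')$ is a $0$-obstruction in $H_t$, contrary to Lemma~\ref{lem:ht}. So $H$ is $\cH_l$ ITS free.

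For $1\le a<i\le t$, take a coordinate of range $q$ consisting of the old vertices
\[
Z_{i,a}=\{I: i\in I,\ |I\cap[i]|\le a\}
\]
and the new vertices of the hyperedges that meet $Z_{i,a}$. The clique of singletons meets all $\binom t2$ coordinates. So every tree decomposition has a bag of weight $q^{\binom t2}$.

Order the new vertices first, followed by the old vertices in order of decreasing size. An arc leaving a new vertex reveals no additional coordinate. The other arcs are $I\to I'$ and $I\to I''$. Every coordinate containing $I'$ contains $I$. The only coordinate containing $I''$ but not $I$ is the one with $i=\max I$ and $a=|I|-1$. Lemma~\ref{lem:degen} gives $\kappa_l=O(q^{l+2})$.

An old vertex $I=\{i_1<\dots<i_s\}$ lies in $\sum_{j}(i_j-j)\le s(t-s)\le t^2/4$ coordinates. A new vertex lies in at most $t^2/4+1$. Hence $n=O(q^{t^2/4+1})$, and Lemma~\ref{lem:parse} gives
\[
\mu_l(H)\ge\frac{\binom t2-t^2/4-1}{l+2}=\frac{t^2-2t-4}{4(l+2)}=\Omega(\sigma^2).\qedhere
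\]
\end{proof}

\subsection{Graphs with exponent at least $2\sigma-1$}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}(2)]
Take a clique $B=\{b_1,\dots,b_t\}$, a vertex $z$, and vertices $u_1,\dots,u_t$, where $u_i$ is adjacent only to $b_i$ and $z$. Every hole has the form $z,u_i,b_i,b_j,u_j$, so the graph is $\cH_l$ ITS free.

Every minimal separator is the neighborhood of a connected set avoiding the clique $B$. Such a set is either a single $u_i$, with two neighbors, or contains $z$ and has exactly one neighbor in each pair $\{b_i,u_i\}$. The set $\{u_1,\dots,u_t\}$ is a minimal separator, and all cliques have at most $t$ vertices. So $\sigma=t$.

Take the coordinate $B$ with range $q^{2t-1}$ and the coordinate $\{z\}$ with range $q^t$. For each $i$, take the coordinates $\{b_i,u_i,z\}$ and $\{u_i\}$, both with range $q$. The vertices $b_i$ and $z$ have weight $q^{2t}$, so $n=\Theta(q^{2t})$. Ordering the $u_i$ last, Lemma~\ref{lem:degen} gives $\kappa_l=O(q)$. By (T2), some bag meets $B$ and contains $z$ or all the $u_i$. In both cases its weight is at least $q^{4t-1}=\Omega(nq^{2t-1})$. Lemma~\ref{lem:parse} completes the proof.
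\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AYZ97} N. Alon, R. Yuster, and U. Zwick. Finding and counting given length cycles. \emph{Algorithmica} 17, 1997.

\bibitem{BE10} L. Barenboim and M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing} 22, 2010.

\bibitem{BGLSS22} S. K. Bera, L. Gishboliner, Y. Levanzov, C. Seshadhri, and A. Shapira. Counting subgraphs in degenerate graphs. \emph{J. ACM} 69, 2022.

\bibitem{BPS21} S. K. Bera, N. Pashanasangi, and C. Seshadhri. Near-linear time homomorphism counting in bounded degeneracy graphs: the barrier of long induced cycles. In \emph{SODA}, 2021.

\bibitem{BBHSV06} A. Berry, J.-P. Bordat, P. Heggernes, G. Simonet, and Y. Villanger. A wide-range algorithm for minimal triangulation from an arbitrary ordering. \emph{J. Algorithms} 58, 2006.

\bibitem{BHV06} A. Berry, P. Heggernes, and Y. Villanger. A vertex incremental approach for maintaining chordality. \emph{Discrete Mathematics} 306, 2006.

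\bibitem{BT01} V. Bouchitt\'e and I. Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31, 2001.

\bibitem{BT02} V. Bouchitt\'e and I. Todinca. Listing all potential maximal cliques of a graph. \emph{Theoret. Comput. Sci.} 276, 2002.

\bibitem{Br21} M. Bressan. Faster algorithms for counting subgraphs in sparse graphs. \emph{Algorithmica} 83, 2021.

\bibitem{BBDRW25} M. Bressan, J. Brinkmann, H. Dell, M. Roth, and P. Wellnitz. The complexity of counting small sub-hypergraphs. Preprint, 2025.

\bibitem{CIMY26} T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.

\bibitem{CN85} N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. \emph{SIAM J. Comput.} 14, 1985.

\bibitem{DMPSS26} K. Deeds, T. C. Merkl, D. Paul-Pena, C. Seshadhri, and V. Surianarayanan. Lower bounds and linear-time dichotomies for conjunctive queries with functional dependencies and partition constraints. arXiv:2612.07381, 2026.

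\bibitem{FKZ24} A. Z. Fan, P. Koutris, and H. Zhao. Tight bounds of circuits for sum-product queries. \emph{Proc. ACM Manag. Data} 2, 2024.

\bibitem{Fi26} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{JS82} M. Jerrum and M. Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM} 29, 1982.

\bibitem{KPR} B. Komarath, A. Pandey, and C. S. Rahul. Graph homomorphism polynomials: algorithms and complexity. arXiv:2011.04778, 2020.

\bibitem{Ma13} D. Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. \emph{J. ACM} 60, 2013.

\bibitem{NPRR18} H. Q. Ngo, E. Porat, C. R\'e, and A. Rudra. Worst-case optimal join algorithms. \emph{J. ACM} 65, 2018.

\bibitem{PS25} D. Paul-Pena and C. Seshadhri. Near-linear time subhypergraph counting in bounded degeneracy hypergraphs. arXiv:2510.16330, 2025.

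\bibitem{Sk99} K. Skodinis. Efficient analysis of graphs with small minimal separators. In \emph{WG}, 1999.

\end{thebibliography}
\end{document}
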